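\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\M{\mathbb{M}}
\def\bT{\mathbf{T}}
\def\bP{\mathbf{P}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\F{\mathcal{F}}
\def\ep{\varepsilon}
\def\e{\mathrm{e}}
\def\dGP{d_{\rm GP}}
\def\dGHP{d_{\rm GHP}}
\newcommand{\br}[2]{\mathopen]#1,#2]}

\begin{document}
\title{Pathwise construction of the scaling limit of\\ subtree prune and regraft}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the rescaled subtree prune and regraft chain on binary trees converges to the real-tree-valued process that Evans and Winter obtained from a Dirichlet form in 2006. They had left this limit theorem open. We construct the limit pathwise from an arbitrary initial tree. Its states come from metrics on one set of points, and each distance is computed in a finite random subtree that evolves autonomously. Whenever the initial trees converge in the Gromov-Hausdorff-Prohorov metric, the chains converge in the Skorohod space over the Gromov-Prohorov metric. Under an integral condition on covering numbers, which uniform binary trees satisfy, they converge in the Skorohod space over the Gromov-Hausdorff-Prohorov metric. A family of stars shows that the condition is sharp: when it fails, they become unbounded instantly. We also show that the Dirichlet form of Evans and Winter has the maximal domain.
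\end{abstract}
{\small
\emph{Keywords:} Subtree prune and regraft, Brownian continuum random tree, lookdown construction, invariance principle, Gromov-Hausdorff-Prohorov topology, Dirichlet form.\\
\emph{AMS MSC 2020:} Primary 60F17, Secondary 60J25, 60J46, 92D15.}
{\scriptsize\tableofcontents}

\section{Introduction}
Subtree prune and regraft (SPR) is one of the standard moves by which algorithms in phylogenetics explore the binary trees with a given set of leaves \cite{AS01}. An edge is cut, and one of the two parts is attached to an edge of the other part. In the simplest Markov chain of this kind, both edges are chosen uniformly. Evans and Winter \cite{EW06} used Dirichlet forms to construct a candidate for its scaling limit, a jump process on weighted compact real trees that is reversible for the Brownian continuum random tree. They left the limit theorem as an open problem. Moreover, their method determines the process only for initial trees outside an exceptional set. In this article, we construct the process from every initial tree and prove the limit theorem.

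We take our approach from Gufler's construction \cite{G18} of tree-valued Fleming-Viot processes from the lookdown model of Donnelly and Kurtz \cite{DK99}. There, a Poisson random measure determines the distances between all individuals through finite subsystems, the lowest $n$ levels, which evolve autonomously. The resulting space is completed, finite approximations are shown to converge a.\,s.\ and locally uniformly in time, and isomorphy classes are taken only at the end. Path regularity and convergence of finite models are then consequences of the construction.

Here is a sketch of the corresponding construction for SPR, which is carried out in Section~\ref{sec:constr}. The individuals are the points of the initial tree $T$. A move changes their distances, but it changes neither the length measure $\lambda$ nor the weight $\nu$. Hence all moves can be drawn in advance, as a Poisson random measure with intensity $dt\,\lambda(du)\,\nu(dv)$, where $u$ is the cut and $v$ is the target of the graft. Unlike in the lookdown model, the subtree spanned by a fixed sample is not autonomous, as each cut in it brings in a new target. We therefore add the branches to these targets, then the branches required by the cuts on the new branches, and so on. The added branches are typically short, so the procedure is subcritical and terminates. The finite subtrees obtained in this way take the place of the lowest $n$ levels. They define weighted trees $X_t$ for all $t\ge0$.

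Section~\ref{sec:unif} contains the results on this construction. The process $X$ is a.\,s.\ the locally uniform limit of processes with finite jump rate. The convergence always holds in the Gromov-Prohorov metric. It holds in the Gromov-Hausdorff-Prohorov metric if $T$ is compact and its covering numbers $\cN(T,\delta)$ satisfy
\begin{equation}\label{eq:ent}
\int_0^{1/2}\frac{\log\cN(T,\delta)}{\log(1/\delta)}\,d\delta<\infty.
\end{equation}
Proposition~\ref{prop:star} gives a family of compact trees in which \eqref{eq:ent} is also necessary for $X_t$ to be compact.

In Section~\ref{sec:proc}, we state the invariance principle, Theorem~\ref{thm:inv}, which applies to arbitrary convergent sequences of initial trees. In Theorem~\ref{thm:EW}, we identify $X$, started from the Brownian tree, with the process of \cite{EW06}. Together they solve the problem of Evans and Winter: \emph{the stationary SPR chain on binary trees with $n$ leaves, with edge length $(2n)^{-1/2}$ and $(2n)^{1/2}$ steps per unit of time, converges to the Evans-Winter process in the Skorohod space over the Gromov-Hausdorff-Prohorov metric.} The longer proofs are postponed, and Section~\ref{sec:outline} explains how they are arranged.

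We end the introduction with further related work. Evans, Pitman, and Winter \cite{EPW06} construct root growth with regrafting from Poisson cuts on an increasing family of finite subtrees. There the target is always the root, so these subtrees need no enlargement. Our cuts are those of the fragmentation of Aldous and Pitman \cite{AP98}. Other ways of reassembling a fragmented tree appear in \cite{BW17,ADG19}. If only leaves are pruned, one obtains the Aldous chain, which needs order $n^2$ steps to mix \cite{FT26} and whose limits are constructed in \cite{LMW20,FPRW23}. See \cite{CM26} for another diffusion on Brownian trees. We know of no earlier limit theorem for the SPR chain.

Some of our tools are classical. Finite clusters of dependence go back to Harris's construction of particle systems \cite{H72}. Compactness is proved by chaining in the manner of Dudley \cite{D67}; for its use on random trees, see e.\,g.\ \cite{BR23}. The identification of the limit uses analytic vectors in the sense of Nelson \cite{N59}.

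\section{The regrafted metrics}\label{sec:constr}
A real tree is a complete and separable metric space $(T,d)$ in which any two points $x,y$ are joined by a unique arc $[x,y]$, and this arc is isometric to an interval. The skeleton is the union of the open arcs $\mathopen]x,y\mathclose[$. The length measure $\lambda$ is the one-dimensional Hausdorff measure on the skeleton. It is $\sigma$-finite and has no atoms. A \emph{finite subtree} is the span, that is, the convex hull, of finitely many points. For a finite subtree $B$, we write $\br{B}{x}$ for the arc from $x$ to $B$ without its endpoint in $B$. Its length is $d(x,B)$.

A \emph{weighted tree} is a real tree with a Borel probability measure $\nu$ such that $\int d(x,y)\,\nu(dy)<\infty$ for some $x$. Let $(\M,\dGP)$ be the space of isomorphy classes of metric measure spaces with the Gromov-Prohorov metric. Let $(\bT,\dGHP)$ be the space of compact weighted trees up to measure-preserving isometry, with the Gromov-Hausdorff-Prohorov metric. Both spaces are complete and separable \cite{GPW09,EW06,M09}. We use the same symbol for a weighted tree and for its class.

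For $u,v\in T$, let $S=\{x\in T:u\in\mathopen]v,x\mathclose[\}$. As in \cite{EW06}, the move with \emph{cut} $u$ and \emph{target} $v$ replaces $d$ with the metric given by
\begin{equation}\label{eq:move}
d^{u,v}(x,y)=\begin{cases}
d(x,u)+d(v,y)&\text{if }x\in S,\ y\notin S,\\
d(x,y)&\text{if }x,y\in S\text{ or }x,y\notin S.
\end{cases}
\end{equation}
Then $(T,d^{u,v})$ is a real tree with the same Borel sets and the same length measure. Its skeleton differs from the old one by at most two points. It is compact, or spanned by finitely many points, if $(T,d)$ is.

\subsection{Autonomous subtrees}\label{sec:aut}
We fix $o\in T$. Subtrees denoted by $A$, $B$, or $R$ always contain $o$. Let a countable family of pairs $(u,v)\in T^2$ be given, which we call \emph{events}. By the cuts in a set, we mean the cuts of these events.

The \emph{hull} $H(V)$ of $V\subset T$ is the smallest convex set that contains $o$ and $V$, and that contains the target of each event whose cut it contains. We have $H(V\cup V')=H(V)\cup H(V')$. A finite subtree $R$ is \emph{autonomous} if $H(R)=R$ and only finitely many events have their cut in $R$. Finite unions of autonomous subtrees are autonomous. So is the hull of a finite subset of an autonomous subtree.

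\begin{lem}\label{lem:cons}
Let $d'$ be obtained from $d$ by executing the moves of finitely many events in some order. Let $R$ be autonomous. Then $R$ is a finite subtree of $(T,d')$, and the restriction of $d'$ to $R$ does not change if we omit the events whose cut is not in $R$. If $R'\supset R$ is autonomous too, then $d'(x,R)\le\lambda(R'\setminus R)$ for all $x\in R'$.
\end{lem}
\begin{proof}
We use induction over the moves. If $u\notin R$, then $R$ lies in one component of $T\setminus\{u\}$ for the current metric, and \eqref{eq:move} leaves the distances in $R$ unchanged. If $u\in R$, then $v\in R$, and the restriction of \eqref{eq:move} to $R$ is a move of the tree $R$. For the last assertion, note that the $d'$-arc $\br{R}{x}$ lies in $R'\setminus R$ and that $\lambda$ is the length measure of $d'$.
\end{proof}

Let $B$ be a finite subtree. A \emph{$B$-chain from $V$} is a finite sequence of distinct events $(u_i,v_i)$ with $u_1\in V$ and $u_{i+1}\in\br{B}{v_i}$. Then $H(B)$ is the union of $B$ and the arcs $\br{B}{v}$, where $v$ ranges over the last targets of the $B$-chains from $B$. Each event with cut in $H(B)$ is the last member of such a chain.

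In the next lemma, the events form a Poisson random measure with intensity $\lambda\otimes\beta$, where $\beta$ is a finite measure on $T$. We set
\[m(B)=\int d(v,B)\,\beta(dv).\]

\begin{lem}\label{lem:hull}
Let $A,B$ be finite subtrees with $m(B)\le1/2$, and let $q=\lambda(B\setminus A)+2\lambda(B)m(A)$. Then $H(B)$ is a.\,s.\ autonomous, and
\[\E[\lambda(H(B)\setminus A)]\le q,\qquad \P(\text{there is a cut in }H(B)\setminus A)\le\beta(T)\,q.\]
\end{lem}
\begin{proof}
By the Mecke formula, the expected number of $B$-chains from $B$ with last target in $dv$ is
\[\sum_{i\ge0}\lambda(B)m(B)^i\,\beta(dv)\le2\lambda(B)\,\beta(dv).\]
In particular, there are a.\,s.\ finitely many such chains. As $\br{B}{v}\setminus A\subset\br{A}{v}$, integration of $d(v,A)$ gives the first bound. A chain whose last cut is not in $A$ either consists of one event with cut in $B\setminus A$, or it extends a chain with last target $v$ by an event with cut in $\br{A}{v}$. The expected number of these chains is at most $\beta(T)q$.
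\end{proof}

\subsection{The Poisson model}\label{sec:poisson}
Let $(T,d,\nu)$ be a weighted tree, and let $\eta$ be a Poisson random measure on $(0,\infty)\times T\times T$ with intensity $dt\,\lambda(du)\,\nu(dv)$. For a time horizon $\theta$, we apply Section~\ref{sec:aut} to the points of $\eta$ up to time $\theta$, so that $\beta=\theta\nu$.

Let $x_0=o,x_1,x_2,\ldots$ be dense in $T$, and let $A_k$ be the span of $x_0,\ldots,x_k$. The set $A_\infty=\bigcup_kA_k$ contains the skeleton, hence a.\,s.\ all cuts. Let $d^k_t$ be the metric obtained by executing, in chronological order, the finitely many events up to time $t$ with cut in $A_k$. We set
\[X^k_t=(T,d^k_t,\nu).\]

Let $T^\circ$ be the set of all $x$ for which $H(\{x\})$ is autonomous for every horizon. By dominated convergence, $m(A_k)\to0$. Lemma~\ref{lem:hull}, applied to the span of $A_k$ and $x$, shows that each given $x$ is a.\,s.\ in $T^\circ$. Hence a.\,s., $A_\infty\subset T^\circ$ and $\nu(T^\circ)=1$. For $x,y\in T^\circ$, we define
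\begin{equation}\label{eq:dt}
d_t(x,y)=\lim_{k\to\infty}d^k_t(x,y).
\end{equation}
By Lemma~\ref{lem:cons}, this sequence is constant for all $t\le\theta$ as soon as $A_k$ contains the finitely many cuts in $H(\{x,y\})$.

Let $T_t$ be the completion of $(T^\circ,d_t)$. The set $T^\circ$ is a directed union of autonomous subtrees. Each of them is a compact real tree for $d_t$ and has only finitely many points outside the skeleton of $T$. It follows that $A_\infty$ is dense in $T_t$ and that $T_t$ is a real tree. Its skeleton is covered by the subtrees $H(A_k)$, so its length measure is again $\lambda$. By \eqref{eq:dt}, the inclusion $T^\circ\to T_t$ is measurable, and we regard $\nu$ as a measure on $T_t$. We set
\[X_t=(T_t,d_t,\nu).\]
For $t\le\theta$, we have $d_t(o,x)\le\lambda(H(\{x\}))$. By Lemma~\ref{lem:hull} with $A=B$, the expectation of this bound is at most $2\lambda(A_k)+2d(o,x)$ if $m(A_k)\le1/2$. Hence a.\,s., all $X_t$ are weighted trees.

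By Lemma~\ref{lem:cons}, another choice of $(x_i)$ gives a.\,s.\ the same process. The tree $T_t$, and the position in it of $\nu$-almost every point, are determined by the limits \eqref{eq:dt} with $y\in A_\infty$, hence by the events up to time $t$. We call $X=(X_t,t\ge0)$ the \emph{SPR process started from $T$}.

\section{Uniform approximation and compactness}\label{sec:unif}
For a compact tree $T$, let $\cN(T,\delta)$ be the least number of closed balls of radius $\delta$ that cover $T$. For $J\in\N$, let
\[I_J(T)=\sum_{j\ge J}\frac{2^{-j}}{j}\log_2\cN(T,2^{-j}).\]
Condition \eqref{eq:ent} is equivalent to $I_1(T)<\infty$. It holds, for instance, if $T$ has finite upper Minkowski dimension.

\begin{thm}\label{thm:unif}
Let $X$ be the SPR process started from a weighted tree $T$.
\begin{enumerate}
\item[(i)] A.\,s., $\sup_{t\le\theta}\dGP(X^k_t,X_t)\to0$ as $k\to\infty$ for every $\theta$. In particular, $X$ has c\`adl\`ag paths in $\M$ that jump only at the times of events.
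\item[(ii)] If $T$ is compact and satisfies \eqref{eq:ent}, then a.\,s.\ all $T_t$ are compact, and (i) holds with $(\bT,\dGHP)$ in place of $(\M,\dGP)$.
\end{enumerate}
\end{thm}
We prove this theorem in Section~\ref{sec:scales}.

\begin{prop}\label{prop:markov}
Let $\tau$ be a finite stopping time for the filtration generated by $\eta$. Given the past up to $\tau$, the process $(X_{\tau+t},t\ge0)$ is an SPR process started from $X_\tau$.
\end{prop}
\begin{proof}
The tree $X_\tau$ has length measure $\lambda$ and weight $\nu$. By the strong Markov property of $\eta$, the events after $\tau$ therefore drive an SPR process started from $X_\tau$. For its construction, we choose a $d_\tau$-dense sequence in $A_\infty$. By Lemma~\ref{lem:cons}, a subtree that is autonomous for the horizon $\tau+\theta$ is a finite subtree of $T_\tau$, and it is autonomous for the shifted events and the horizon $\theta$. Hence the new metric at time $t$ equals $d_{\tau+t}$ on $T^\circ$. This set is dense and has full weight in both completions.
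\end{proof}

We now show that \eqref{eq:ent} cannot be dropped. Let $(a_i)$ be non-increasing with $i^{-2}\le a_i\le i^{-1/2}$. Let $T$ be the star with center $o$ that has, for each $i\in\N$, a layer of $n_i=(i!)^5$ arms of length $a_i$. Let $\nu$ give mass $6/(\pi^2i^2n_i)$ to each tip in layer $i$. This is a compact weighted tree.

\begin{prop}\label{prop:star}
This star satisfies \eqref{eq:ent} if and only if $\sum_ia_i<\infty$. If $\sum_ia_i=\infty$, then for each $t>0$, the support of $\nu$ in $T_t$ is a.\,s.\ unbounded.
\end{prop}
\begin{proof}
Let $l=l(\delta)=\#\{i:a_i>\delta\}$, so that $\delta^{-1/2}-1\le l\le\delta^{-2}$. We have $n_l\le\cN(T,\delta)\le1+ln_l\lceil1/\delta\rceil$. Hence $\log\cN(T,\delta)$ is of order $l(\delta)\log(1/\delta)$. The first assertion follows from $\int_0^1l(\delta)\,d\delta=\sum_ia_i$.

Say that an arm points to a tip $y$ if it is cut exactly once up to time $t$, this cut is in its inner half, and its target is $y$. A given arm of layer $i+1$ points to a given tip of layer $i$ with probability at least $c(i+1)^{-4}/n_i$, where $c=c(t)>0$. So the probability that no arm of layer $i+1$ points to this tip is at most $\e^{-c(i+1)}$. The events with cuts on different arms are independent. Hence, with probability tending to $1$ as $i_0\to\infty$, we can choose successively one arm in each layer $i\ge i_0$ such that the first is not cut and each further one points to the tip of its predecessor.

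The union of the chosen arms up to layer $i$ is autonomous for the horizon $t$. In this subtree, the part behind the cut of an arm, as seen from $o$, can at the time of that cut contain only the outer pieces of this arm and of later arms. So it does not contain the target, and each move attaches an outer piece to the preceding tip. The tip in layer $i$ thus has $d_t$-distance at least $\frac12\sum_{j=i_0}^ia_j$ from $o$.
\end{proof}

\section{Stochastic processes}\label{sec:proc}
\subsection{The chain on binary trees}\label{sec:chain}
A binary tree is a finite combinatorial tree with $N\ge3$ edges in which all degrees are $1$ or $3$. For distinct edges $a$ and $b$, the SPR move $(a,b)$ leaves the tree unchanged if $a$ and $b$ are adjacent. Otherwise, let $g$ be the edge next to $a$ on the path from $a$ to $b$. The move then consists of three steps:
\begin{enumerate}
\item[(1)] Subdivide $b$ by a new vertex.
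\item[(2)] Detach $a$, together with everything behind it as seen from $b$, from its common vertex with $g$, and attach it to the new vertex.
\item[(3)] Contract $g$. This suppresses the vertex of degree two left by step (2).
\end{enumerate}
The SPR chain of \cite{EW06} chooses $(a,b)$ uniformly in each step.

Let $T_n$ be a binary tree with $N_n$ edges, and let $\ell_n>0$. We view $T_n$ and all later states of the chain as weighted trees, with edges of length $\ell_n$ and the normalized length measure as the weight. Let $Z^n=(Z^n_t,t\ge0)$ be the SPR chain started from $T_n$ in which steps occur at rate $(N_n-1)\ell_n$. Thus each pair $(a,b)$ is chosen at rate $\ell_n/N_n$.

\begin{thm}\label{thm:inv}
Assume $\ell_n\to0$ and $T_n\to T$ in $(\bT,\dGHP)$. Let $X$ be the SPR process started from $T$.
\begin{enumerate}
\item[(i)] $Z^n$ converges in distribution to $X$ in the Skorohod space $D([0,\infty),\M)$.
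\item[(ii)] If moreover
\begin{equation}\label{eq:entn}
\lim_{J\to\infty}\limsup_{n\to\infty}I_J(T_n)=0,
\end{equation}
then $T$ satisfies \eqref{eq:ent}, and $Z^n$ converges in distribution to $X$ in $D([0,\infty),\bT)$.
\end{enumerate}
\end{thm}
The proof is completed in Section~\ref{sec:proofinv}.

\begin{rem}\label{rem:time}
If $N_n\ell_n\to\infty$ and $c_n\sim N_n\ell_n$, the theorem also holds for the discrete-time chain after $\lfloor c_nt\rfloor$ steps. Indeed, the piecewise linear time change that maps $i/c_n$ to the time of the $i$-th step of $Z^n$ converges to the identity, locally uniformly in probability.
\end{rem}
\begin{rem}
Every $T\in\bT$ is a limit as in Theorem~\ref{thm:inv}. To see this, approximate $T$ by a finite tree whose weight has finitely many atoms. Then replace its edges with combs of edge length $\ell$, and each atom of mass $p$ with a balanced binary tree with $\lceil p\ell^{-2}\rceil$ leaves. For a star with $\sum_ia_i=\infty$, part (i) and Proposition~\ref{prop:star} imply that the diameter of $Z^n_t$ tends to infinity in probability for each $t>0$. So (ii) is false without an additional assumption.
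\end{rem}

Let $\bP$ be the law of the Brownian continuum random tree, that is, of the weighted tree coded by twice the standard Brownian excursion \cite{A93}.

\begin{cor}\label{cor:stat}
Let $T_n$ be uniformly distributed on the binary trees with $n$ labeled leaves, and let $\ell_n=(2n)^{-1/2}$. Then $Z^n$ converges in distribution in $D([0,\infty),\bT)$ to the SPR process $X$ started from a tree with law $\bP$. The process $X$ is stationary.
\end{cor}
\begin{proof}
It is classical that $T_n$ converges in distribution to $\bP$ in $\bT$, see \cite{A93} and \cite[Theorem 5]{CH13}. (The weight may equivalently be uniform on the leaves, since a connected set of edges with $j$ leaves and $q$ other boundary vertices has $2j+O(q+1)$ edges.)

To bound the covering numbers, we obtain $T_n$ by planting a uniform plane binary tree with $r=n-1$ leaves. The number $b_r$ of these trees is of order $4^rr^{-3/2}$. The expected number of vertices whose subtree has $j$ leaves is
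\[(r-j+1)\,b_{r-j+1}\,b_j/b_r\le Cr^{3/2}j^{-3/2}(r-j+1)^{-1/2}.\]
Such a subtree is uniform, and the second moment of its height is at most $Cj$ by \cite{FO82}. Summing over $j$, we see that the set $V_h$ of vertices whose subtree has height at least $h$ satisfies $\E[\#V_h]\le Cn^{3/2}h^{-2}$.

We split $V_h$ according to the depth modulo $h$ and add the root to the smallest class. Every vertex is within $2h$ edges of the resulting set. Hence $\E[\cN(T_n,\delta)]\le C\delta^{-3}$ for $3\ell_n\le\delta\le1$. For smaller $\delta$, this bound follows from $\cN(T_n,\delta)\le N_n(1+\ell_n/\delta)$.

Thus the random variables $W_n=\sup_j2^{-4j}\cN(T_n,2^{-j})$ are tight. Every subsequence has a further subsequence along which $(T_n,W_n)$ converges in distribution, and a.\,s.\ in a Skorohod representation. Then $(W_n)$ is a.\,s.\ bounded, so \eqref{eq:entn} holds. We apply Theorem~\ref{thm:inv}(ii) conditionally on the initial trees.

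A move $(a,b)$ with non-adjacent edges is undone by the move $(a,b')$, where $b'$ is the edge formed by suppressing the vertex of degree two. This defines an involution on the triples of a tree and two non-adjacent edges. Hence the transition matrix is symmetric and $Z^n$ is stationary. Its right-continuous limit $X$ is then stationary as well.
\end{proof}

\subsection{The process of Evans and Winter}
We write $T^{u,v}=(T,d^{u,v},\nu)$, and we use the following results from \cite{EW06}. The image $\mathbf J$ of $\bP(dT)\lambda(du)\nu(dv)$ under $(T,u,v)\mapsto(T,T^{u,v})$ is a symmetric measure on $\bT^2$. The form
\[\cE(f,g)=\frac12\int(f(T')-f(T))(g(T')-g(T))\,\mathbf J(dT,dT')\]
is closed on $\cD_{\max}=\{f\in L^2(\bP):\cE(f,f)<\infty\}$. This domain contains the bounded functions that are Lipschitz for the weighted Gromov-Hausdorff distance $\Delta$ of \cite{EW06}. Let $\cD_{\rm EW}$ be their closure for the form norm. There is a $\bP$-symmetric Hunt process on $\bT$ with Dirichlet form $(\cE,\cD_{\rm EW})$, which we call the \emph{Evans-Winter process}. The factor $1/2$ in $\cE$ only fixes the unit of time.

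\begin{thm}\label{thm:EW}
The SPR process and the Evans-Winter process, both with initial law $\bP$, have the same distribution. Moreover, $\cD_{\rm EW}=\cD_{\max}$.
\end{thm}
\begin{proof}
\emph{Step 1.} For $y\in T^p$, let $d(y)$ be the matrix of mutual distances. Let $L(y)$ be the length of the span of $y$, which is a function of $d(y)$. Let $\Pi$ be the algebra of polynomials
\[\Phi(T)=\int\phi(d(y))\,\nu^{\otimes p}(dy),\]
where $p\in\N$ and $\phi$ is measurable with $|\phi(d(y))|\le c(1+L(y))^q$ for some $c,q$. We define
\begin{equation}\label{eq:gen}
\Omega\Phi(T)=\iiint\big(\phi(d^{u,v}(y))-\phi(d(y))\big)\,\lambda(du)\,\nu(dv)\,\nu^{\otimes p}(dy).
\end{equation}
The integrand vanishes unless $u$ is in the span of $y$. In that case, the span of $(y,v)$ is still a subtree after the move, and it has the same length. Hence the $\lambda$-integral converges absolutely and is bounded by $2c(1+L(y,v))^{q+1}$. It depends only on the distance matrix of $(y,v)$, so $\Omega\Phi\in\Pi$. By induction,
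\[|\Omega^i\Phi(T)|\le2^ic\int(1+L(y))^{q+i}\,\nu^{\otimes(p+i)}(dy).\]
In the Brownian tree, the span of the root and $r$ samples has length distributed as $\sqrt{2\Gamma_r}$, where $\Gamma_r$ is a gamma variable with shape $r$ and scale $1$, see \cite{A93}. As $\E[\Gamma_r^s]\le(r+s)^s$ for $s\in\N$, we obtain
\begin{equation}\label{eq:analytic}
\|\Omega^i\Phi\|_{L^2(\bP)}\le(C_\Phi\sqrt i\,)^i\qquad\text{for all }i\ge1.
\end{equation}

The algebra $\Pi$ is dense in $L^2(\bP)$. Indeed, $\nu$ has $\bP$-a.\,s.\ full support. Countably many bounded continuous polynomials separate the trees with this property \cite{GPW09}, and hence generate the Borel $\sigma$-algebra up to null sets.

\emph{Step 2.} Let $\cD$ be $\cD_{\rm EW}$ or $\cD_{\max}$, and let $G$ be the generator of $(\cE,\cD)$. If $\Delta(T,T')<\ep$, then by definition there is an $\ep$-isometry $T\to T'$ that maps $\nu$ to within Prohorov distance $\ep$ of $\nu'$. So $\Phi$ is bounded and Lipschitz for $\Delta$ if $\phi$ is bounded and Lipschitz, and then $\Phi\in\cD$.

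For general $\Phi\in\Pi$, Jensen's inequality gives $\cE(\Phi,\Phi)+\|\Phi\|^2\le\int\phi^2\,d\rho_p$, where
\[\int h\,d\rho_p=\iint\Big((1+L(y))\,h(d(y))+\iint_{u\in{\rm span}(y)}h(d^{u,v}(y))\,\lambda(du)\nu(dv)\Big)\nu^{\otimes p}(dy)\,\bP(dT).\]
By the bounds in Step 1, the measure $\rho_p$ is finite and $\phi\in L^2(\rho_p)$. Bounded Lipschitz functions are dense in $L^2(\rho_p)$, hence $\Pi\subset\cD$.

The symmetry of $\mathbf J$ and the bound on the absolute value of the integrand in \eqref{eq:gen} yield $\cE(\Phi,g)=-\langle\Omega\Phi,g\rangle$ for all $g\in\cD$. Thus $G=\Omega$ on $\Pi$. Taylor's formula and \eqref{eq:analytic} give
\begin{equation}\label{eq:series}
\e^{tG}\Phi=\sum_{i\ge0}\frac{t^i}{i!}\Omega^i\Phi\qquad\text{in }L^2(\bP).
\end{equation}
The two choices of $\cD$ therefore have the same semigroup, which implies $\cD_{\rm EW}=\cD_{\max}$.

\emph{Step 3.} We realize the initial tree of $X$ from a Brownian excursion. Let $\F_t$ be generated by the excursion and the events up to time $t$. For $y\in(T^\circ)^p$, the path $t\mapsto\phi(d_t(y))$ is piecewise constant, with finitely many jumps in bounded intervals. At an event $(t,u,v)$, we have $d_t=(d_{t-})^{u,v}$ on $T^\circ$. Each $X_t$ has length measure $\lambda$ and weight $\nu$. Hence the compensation formula for $\eta$, integrated over $\nu^{\otimes p}(dy)$, gives
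\[\E[\Phi(X_{s+t})\mid\F_s]=\Phi(X_s)+\int_0^t\E[\Omega\Phi(X_{s+r})\mid\F_s]\,dr.\]
The required integrability follows from Step 1, as each $X_r$ has law $\bP$ by Corollary~\ref{cor:stat}.

After $i$ iterations of this identity, the remainder has $L^2$-norm at most $t^i\|\Omega^i\Phi\|/i!$, which tends to zero. By \eqref{eq:series},
\[\E[\Phi(X_{s+t})\mid\F_s]=(\e^{tG}\Phi)(X_s)\quad\text{a.\,s.}\]
This extends to all $\Phi\in L^2(\bP)$. So the two c\`adl\`ag processes have the same finite-dimensional distributions.
\end{proof}
Corollary~\ref{cor:stat}, Remark~\ref{rem:time}, and Theorem~\ref{thm:EW} give the limit theorem announced in the introduction.

\section{Outline and preparations for the remaining proofs}\label{sec:outline}
It remains to prove Theorems~\ref{thm:unif} and \ref{thm:inv}. In Section~\ref{sec:scales}, we bound the growth of a hull when one point is added, and we deduce Theorem~\ref{thm:unif}. The chain $Z^n$ creates and destroys edges, so Lemma~\ref{lem:cons} does not apply to it. In Section~\ref{sec:finite}, we provide a substitute by drawing in advance all edges that might be created. In Section~\ref{sec:proofinv}, we compare $Z^n$ with $X$ through processes with finitely many moves.

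We bound distances between weighted trees as follows. Let $\mathcal R\subset T\times T'$ be a nonempty measurable relation with distortion at most $\ep$, that is, $|d(x,y)-d'(x',y')|\le\ep$ for all $(x,x'),(y,y')\in\mathcal R$. Assume that some coupling of the weights gives $\mathcal R$ mass at least $1-\ep$. Then
\begin{equation}\label{eq:glue}
\dGP(T,T')\le\ep,\quad\text{and}\quad\dGHP(T,T')\le2\ep\text{ if both projections of $\mathcal R$ are $\ep$-dense.}
\end{equation}
This is seen by joining related points with links of length $\ep/2$.

Let $\delta_j=2^{-j}$. In a compact tree $T$, we choose a $\delta_j$-dense set $F_j$ with $\#F_j\le\cN(T,\delta_{j+1})$, and we let $B_j$ be the span of $o$ and $F_1,\ldots,F_j$.

In a binary tree $T_n$, the point $o$ will be a vertex, and we modify these definitions slightly. We let $F_j$ consist of vertices and be $\delta_j$-dense in the vertex set, with the same bound on $\#F_j$. We also include a fixed edge $f_0$ at $o$ in every $B_j$. Then $B_j$ is still $\delta_j$-dense, and $B_j=T_n$ if $\delta_j<\ell_n$.

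In both cases, we set
\begin{equation}\label{eq:K}
K_j=8+\frac4j\log_2\cN(T,\delta_{j+2}),\qquad
\ep_J=\sum_{j\ge J}\delta_jK_j\le48\big(2^{-J}+I_J(T)\big).
\end{equation}
With $z_j=2^{j/4}$, this choice gives
\begin{equation}\label{eq:union}
\#F_{j+1}\cdot z_j^{1-K_j}\le2^{-7j/4}.
\end{equation}

\section{Hulls at small scales}\label{sec:scales}
As in Lemma~\ref{lem:hull}, let the events form a Poisson random measure with intensity $\lambda\otimes\beta$.

\begin{lem}\label{lem:exp}
Let $B$ be a finite subtree, $\delta>0$, $z\ge1$, and $\alpha(x)=d(x,B)/\delta$. Assume
\begin{equation}\label{eq:hyp}
\delta\int(\e z)^{\alpha(v)}\beta(dv)\le1.
\end{equation}
Then for all $x\in T$ and $K>0$,
\[\P\big(\lambda(H(B\cup\{x\})\setminus H(B))>\delta K\big)\le z^{-K}(\e z)^{\alpha(x)}.\]
\end{lem}
\begin{proof}
The set $H(B\cup\{x\})\setminus H(B)$ is covered by $\br{B}{x}$ and the arcs $\br{B}{v}$, where $v$ ranges over the targets in the $B$-chains from $\br{B}{x}$. We explore these arcs breadth first, each time revealing the events with cut in the part not seen before. The targets are then contained in a branching process with ancestor $x$ in which the children of $v$ form a Poisson random measure with intensity $d(v,B)\beta$.

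Let $\sigma_h$ be the sum of $\alpha$ over generations $0,\ldots,h$ of this branching process, and let $G_h(x)=\E[z^{\sigma_h}]$. Then $G_0=z^\alpha$ and
\[G_{h+1}(x)=z^{\alpha(x)}\exp\Big(\delta\alpha(x)\int(G_h-1)\,d\beta\Big).\]
By \eqref{eq:hyp} and induction, $G_h\le(\e z)^\alpha$ for all $h$. We let $h\to\infty$ and apply the Markov inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
We fix $\theta$ and assume that $T$ has more than one point. Let $D_k$ be the set of $x\in T^\circ$ for which all cuts in $H(\{x\})$ lie in $A_k$. Then $D_k\uparrow T^\circ$. By Lemma~\ref{lem:cons}, $d^k_t=d_t$ on $D_k$ for all $t\le\theta$. We apply \eqref{eq:glue} to the identity relation on $D_k$ and obtain
\[\sup_{t\le\theta}\dGP(X^k_t,X_t)\le1-\nu(D_k)\to0.\]
The path properties follow as each $X^k$ is a step process. This proves (i).

For (ii), we use Lemma~\ref{lem:exp} with $B_j$, $\delta_j$, and $z_j$. Here $\alpha\le1$, so \eqref{eq:hyp} holds for large $j$. By \eqref{eq:union} and the Borel-Cantelli lemma, a.\,s.\ for all sufficiently large $J$,
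\begin{equation}\label{eq:chain}
\lambda\big(H(B_j\cup\{x\})\setminus H(B_j)\big)\le\delta_jK_j\qquad\text{for all }j\ge J,\ x\in F_{j+1}.
\end{equation}
The hull $H(B_{j+1})$ is the union of the hulls $H(B_j\cup\{x\})$ with $x\in F_{j+1}$. By Lemma~\ref{lem:cons}, each of its points is within distance $\delta_jK_j$ of $H(B_j)$. This holds for all metrics $d^k_t$ with $t\le\theta$, hence also for $d_t$.

The union of the $B_j$ contains the skeleton of $T$, so it is dense for each of these metrics. Thus the compact set $H(B_J)$ is $\ep_J$-dense in $T_t$ and in $(T,d^k_t)$, for all $k$ and all $t\le\theta$. As $\ep_J\to0$ by \eqref{eq:K}, all $T_t$ are compact. Finally, $H(B_J)\subset D_k$ for large $k$, so \eqref{eq:glue} gives
\[\limsup_{k\to\infty}\,\sup_{t\le\theta}\dGHP(X^k_t,X_t)\le2\ep_J.\]
We let $J\to\infty$.
\end{proof}

\section{The construction of the finite model}\label{sec:finite}
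In this section, we fix $\theta$, a binary tree $T_n$, and a vertex $o$. We write $N=N_n$, $\ell=\ell_n$, $Z=Z^n$, and we assume that $\ell$ is small. Constants $C$ depend only on $\theta$. All subtrees of $T_n$ are spanned by vertices, and we also view them as sets of edges.

\subsection{Labels and families}\label{sec:labels}
We give the edges of $T_n$ the \emph{original labels} $1,\ldots,N$. Each edge founds a \emph{family}, which we name after it. From its birth on, every label carries an independent Poisson clock of rate $2\ell$. When the clock of a label $b$ rings, the next unused integer is born as a label in the family of $b$, and an independent \emph{pointer} $a$ is drawn uniformly from $\{1,\ldots,2N\}$. If $a$ is a label that already existed, we call $(a,b)$ a \emph{proposal}. None of this depends on the state of the chain.

Each edge of $Z_t$ carries one label, and these labels are called \emph{alive}. A proposal $(a,b)$ is executed as an SPR move if $a$ and $b$ are distinct and alive. If these edges are not adjacent, then the two halves of $b$ receive the label $b$ and the newborn label, and the label of the contracted edge dies. A newborn label that is not used in this way is never alive.

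As long as there are at most $2N$ labels, each ordered pair of distinct edges is chosen at rate $\ell/N$, as required. Once the number of labels exceeds $3N/2$, we continue $Z$ with independent randomness.

Let $Y_f$ be the number of labels, alive or not, in family $f$ at time $\theta$. The families are independent Yule processes, so
\[\P(Y_f=i+1)=(1-p)p^i\quad(i\ge0),\qquad p=1-\e^{-2\ell\theta}\le2\theta\ell.\]
In particular,
\begin{equation}\label{eq:mom}
\E[Y_f]\le2\quad\text{and}\quad\E[(Y_f-1)Y_g]\le C\ell\qquad\text{for all }f,g.
\end{equation}
Hence the total number $M$ of labels at time $\theta$ satisfies $\P(M>3N/2)\le C\ell$. All pathwise statements below are made on the event $\{M\le3N/2\}$ and for times up to $\theta$.

Let $\hat T$ be the tree $T_n$ with each edge $f$ stretched to length $\ell Y_f$. We assign one segment of length $\ell$ to each label of the family $f$. Let $f^+$ be the endpoint of $f$ farther from $o$, and let
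\[\hat\beta=\frac1{N\ell}\sum_f(Y_f-1)\delta_{f^+}.\]
We write $\hat d$, $\hat\lambda$, $\hat m$ for the metric, the length measure, and the function $m$ associated with $\hat T$ and $\hat\beta$.

We condition on the Yule processes. Each pointer lies in $\{1,\ldots,M\}$ with probability $s=M/(2N)\le3/4$, and it is then uniform on this set. As $s\le1-\e^{-2s}$, the pointer, when it is in this set, can be realized as one of the points of a Poisson random measure with intensity $1/N$ per label. We do this independently for each of the $Y_f-1$ rings in each family $f$. To each Poisson point, we attach the target $f^+$ and a cut that is uniform on the segment of its label. This gives a Poisson random measure of events on $\hat T$ with conditional intensity $\hat\lambda\otimes\hat\beta$. (If $M>3N/2$, we take any such measure.) Let $\hat H$ denote the hull for these events.

Every hull $R=\hat H(B)$ consists of whole edges, and it contains $f$ if it contains $f^+$. Therefore,
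\begin{equation}\label{eq:closed}
\text{if $(a,b)$ is a proposal and the family of $a$ is in $R$, then the family of $b$ is in $R$.}
\end{equation}
Let $R_t$ be the union of the edges of $Z_t$ whose families are in $R$.

\begin{lem}\label{lem:conn}
Let $R\subset R'$ be subtrees that satisfy \eqref{eq:closed}. Then $R_t$ is connected. If it is nonempty, then each point of $R'_t$ is within distance $\hat\lambda(R'\setminus R)$ of $R_t$.
\end{lem}
\begin{proof}
Steps (1) and (3) of a move $(a,b)$ preserve connectedness, as both halves of $b$ belong to the same family. If the family of $a$ is not in $R$, then $R_{t-}$ lies on one side of $a$ and is not affected by step (2). Otherwise, step (2) splits it into two connected parts and joins them again at the midpoint of $b$, by \eqref{eq:closed}. For the second assertion, the path from a point of $R'_t$ to $R_t$ uses only edges from families in $R'\setminus R$.
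\end{proof}

\begin{lem}\label{lem:dchain}
For $J\ge J_0(\theta)$, the bounds \eqref{eq:chain} hold for $\hat\lambda$ and $\hat H$ with probability at least $1-C2^{-J/2}$.
\end{lem}
\begin{proof}
Only the $j$ with $\delta_j\ge\ell$ matter. Let $w=\e z_j$ and $\alpha(x)=\hat d(x,B_j)/\delta_j$. For a vertex $x$, the arc $\br{B_j}{x}$ has at most $\delta_j/\ell$ edges, and
\[\alpha(x)\le1+\sum_{f\text{ on }\br{B_j}{x}}(Y_f-1).\]
For $j\ge J_0(\theta)$, we have $wp\le wp\,\delta_j/\ell\le2\e\theta\delta_j^{3/4}\le1/4$. Hence
\[\E[w^{Y_f-1}]\le\e^{2wp}\qquad\text{and}\qquad\E[(Y_f-1)w^{Y_f-1}]\le2wp.\]
By independence, it follows that
\[\E[w^{\alpha(x)}]\le2w\qquad\text{and}\qquad\E\int w^\alpha\,d\hat\beta\le\frac{4w^2p}{\ell}\le8\theta w^2.\]
So \eqref{eq:hyp} fails with probability at most $8\theta w^2\delta_j=C2^{-j/2}$. When it holds, we apply Lemma~\ref{lem:exp} conditionally on the Yule processes. By \eqref{eq:union}, the bound at scale $j$ then fails with probability at most $C2^{-j/2}+2\e\,2^{-7j/4}$. We sum over $j\ge J$.
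\end{proof}

\subsection{Comparison with the Poisson model}\label{sec:compare}
The proposals in which both labels are original occur at rate $\ell/N$ for each pair $(a,b)$, including $a=b$. We give each of them a uniform cut on the edge $a$ and a uniform target on the edge $b$ of $T_n$. This yields the Poisson random measure $\eta$ of Section~\ref{sec:poisson} for $T_n$. Subtrees that satisfy \eqref{eq:closed} are autonomous for it. For a deterministic subtree $A$, let $X^A$ be the process that starts from $T_n$ and executes by \eqref{eq:move} the events with cut in $A$.

We say that a move of $Z$ \emph{touches} the families of its edges $a$ and $b$, and the family of the contracted edge if there is one. Let $U$ be the set of edges of $T_n$ whose families are touched up to time $\theta$. A proposal is \emph{clean} if its labels are distinct and original and their families have not been touched before. Clean proposals are executed in $Z$. Let $E_A$ be the event that $M\le3N/2$ and that every proposal $(a,b)$ for which the family of $a$ is in $A$ is clean.

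\begin{lem}\label{lem:clean}
We have $\P(f\in U)\le C\ell$ for each edge $f$. Furthermore,
\[\E[\hat\lambda(A\cap U)]\le C\ell\lambda(A)\qquad\text{and}\qquad\P(E_A^c)\le C\ell(1+\lambda(A)).\]
\end{lem}
\begin{proof}
We count touches and proposals only until the number of labels exceeds $3N/2$. An untouched family has exactly one edge in $Z$, and this edge has at most four neighbors. So the family is touched at rate at most $6\ell$.

Call a label irregular if it is not original or its family has been touched. By \eqref{eq:mom}, the expected number of irregular labels in a given family at time $\theta$ is at most $C\ell$. Since $\#A=\lambda(A)/\ell$, this gives the second bound.

Each pair of labels is proposed at rate $\ell/N$. Among the proposals $(a,b)$ with the family of $a$ in $A$, we count those with irregular $a$, those with regular $a$ and irregular $b$, and those with regular $a=b$. Their expected number is at most
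\[\frac{\theta\ell}{N}\Big(C\ell\,\#A\cdot\frac{3N}2+\#A\cdot C\ell N+\#A\Big)\le C\ell\lambda(A)+\theta\ell.\qedhere\]
\end{proof}

On $E_A$, each edge outside $U$ is a segment of length $\ell$ and weight $1/N$ in both $Z_t$ and $X^A_t$.

\begin{lem}\label{lem:dist}
Let $R=\hat H(B)$ be a hull whose cuts all lie in $A$. On $E_A$, for all $t\le\theta$ and all edges $f,f'\in R\setminus U$, the distances between the midpoints of $f$ and $f'$ in $Z_t$ and in $X^A_t$ differ by at most $\hat\lambda(R\cap U)$.
\end{lem}
\begin{proof}
Let $Q_t$ be the set of edges of $R$ that are untouched up to time $t$. In the subtree $R_t$ of $Z_t$, and in the subtree $R$ of $X^A_t$, we contract everything except the edges in $Q_t$. We claim that this gives the same tree with edge set $Q_t$ in both cases. This is clear at time $0$. Consider a proposal $(a,b)$ at time $t$.

Suppose that the family of $a$ is not in $R$. Then the metric of $X^A$ on $R$ does not change. The subtree $R_{t-}$ changes at most by the subdivision of one edge and the contraction of another, and these edges are touched. So in both contracted trees, exactly the edges of $Q_{t-}\setminus Q_t$ are contracted.

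Suppose that the family of $a$ is in $R$. Then it is in $A$, so the proposal is clean. Hence $a,b\in Q_{t-}$, and the proposal is executed in both processes. Its effect on both contracted trees is as follows. The edge $a$ is deleted and the edge $b$ is contracted to a vertex. The component that did not contain $b$ is attached to this vertex, at its former endpoint of $a$. Finally, the remaining edge of $Q_{t-}\setminus Q_t$, if there is one, is contracted. This proves the claim.

By Lemmas~\ref{lem:conn} and \ref{lem:cons}, the paths between the two midpoints stay in $R_t$ and in $R$, respectively. So each of the two distances exceeds the distance in the contracted tree by an amount between $0$ and $\hat\lambda(R\cap U)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:inv}}\label{sec:proofinv}
We embed $T$ and all $T_n$ into one compact metric space such that $T_n\to T$ in the Hausdorff metric and the weights $\nu_n$ converge to $\nu$ in the Prohorov metric. For the dense sequence $(x_i)$ in $T$, we choose vertices $x^n_i$ of $T_n$ with $x^n_i\to x_i$. In $T_n$, we take $o=x^n_0$. Let $A^n_k$ be the span of $x^n_0,\ldots,x^n_k$, and let $X^{n,k}$ be the process $X^A$ of Section~\ref{sec:compare} with $A=A^n_k$. For fixed $k$, the lengths $\lambda(A^n_k)$ are bounded in $n$. Moreover,
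\begin{equation}\label{eq:h}
\lim_{k\to\infty}\limsup_{n\to\infty}h_{n,k}=0,\qquad\text{where }h_{n,k}=\max_{x\in T_n}d(x,A^n_k).
\end{equation}

\begin{lem}\label{lem:approx}
In the coupling of Section~\ref{sec:finite}, for all $\theta,\gamma>0$,
\[\lim_{k\to\infty}\limsup_{n\to\infty}\P\Big(\sup_{t\le\theta}\dGP(Z^n_t,X^{n,k}_t)>\gamma\Big)=0.\]
Under \eqref{eq:entn}, the same holds for $\dGHP$.
\end{lem}
\begin{proof}
Let $\ep\in(0,1/4)$ and $A=A^n_k$. By \eqref{eq:mom},
\[\E[\hat\beta(\hat T)]\le C,\qquad\E[\hat m(A)]\le Ch_{n,k},\qquad\E[\hat m(B_J)]\le C2^{-J}.\]
We fix $J$ such that $\P(\hat m(B_J)>1/2)\le\ep^2$ for large $n$. Under \eqref{eq:entn}, we also require that, for large $n$, we have $\ep_J\le\ep$ and the probability in Lemma~\ref{lem:dchain} is at least $1-\ep$.

For an edge $f$, let $B(f)$ be the span of $B_J$ and $f^+$, and let $R(f)=\hat H(B(f))$. We call $f$ \emph{good} if all cuts in $R(f)$ lie in $A$ and $\hat\lambda(R(f)\setminus A)\le\ep$. As $(T_n)$ converges, $B(f)$ is spanned by at most $r$ points, where $r$ does not depend on $n$, $k$, or $f$. Hence
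\[\E[\hat\lambda(B(f))]\le2r\,{\rm diam}(T_n),\qquad\E[\hat\lambda(B(f)\setminus A)]\le2rh_{n,k}.\]
We apply Lemma~\ref{lem:hull} to $A$ and $B(f)$, conditionally on the Yule processes and on the event $\{\hat m(B_J)\le1/2\}$. By \eqref{eq:h} and the above bounds, the quantity $q$ of that lemma tends to zero in probability, uniformly in $f$, as $n\to\infty$ and then $k\to\infty$. So for large $k$ and then large $n$, each edge fails to be good with probability at most $2\ep^2$.

By the Markov inequality and Lemma~\ref{lem:clean}, the following then hold with probability at least $1-3\ep$:
\begin{itemize}
\item at most $\ep N$ edges are not good, and at most $\ep N$ edges are in $U$;
\item $E_A$ occurs, $f_0\notin U$, and $\hat\lambda(A\cap U)\le\ep$.
\end{itemize}
On this event, we relate a point of $Z^n_t$ to a point of $X^{n,k}_t$ if they lie on the same good edge outside $U$. A coupling of the weights gives this relation mass at least $1-2\ep$. For good edges $f$ and $f'$, the hull $R=R(f)\cup R(f')$ satisfies the assumption of Lemma~\ref{lem:dist}, and $\hat\lambda(R\cap U)\le3\ep$. So the distortion is at most $3\ep+2\ell_n\le4\ep$. By \eqref{eq:glue}, $\dGP(Z^n_t,X^{n,k}_t)\le4\ep$ for all $t\le\theta$.

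Now assume \eqref{eq:entn}, and that the event of Lemma~\ref{lem:dchain} also occurs. Let $R=\hat H(B_J)$. The set $R_t$ is nonempty as it contains $f_0$. We sum over the scales $j\ge J$ as in the proof of Theorem~\ref{thm:unif}. By Lemma~\ref{lem:conn}, $R_t$ is $\ep$-dense in $Z^n_t$. By Lemma~\ref{lem:cons} and as $\lambda\le\hat\lambda$ on sets of edges, $R$ is $\ep$-dense in $X^{n,k}_t$.

Some edge $f$ is good and $R\subset R(f)$. Hence all edges of $R$ are good, and $\hat\lambda(R\cap U)\le2\ep$. So each point of $R_t$, and each point of $R$ in $X^{n,k}_t$, is within distance $2\ep$ of a good edge outside $U$. Both projections of our relation are therefore $3\ep$-dense, and \eqref{eq:glue} gives $\dGHP(Z^n_t,X^{n,k}_t)\le8\ep$ for all $t\le\theta$.
\end{proof}

\begin{lem}\label{lem:cont}
For fixed $k$ and $\theta$, the processes $X^{n,k}$ and $X^k$ can be coupled such that
\[\lim_{n\to\infty}\sup_{t\le\theta}\dGHP(X^{n,k}_t,X^k_t)=0\quad\text{a.\,s.}\]
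\end{lem}
\begin{proof}
The set $A_k\setminus\{o\}$ is the disjoint union of the arcs $\br{A_{i-1}}{x_i}$, $1\le i\le k$. Their lengths are continuous functions of the distances between the $x_i$. We describe a cut by the index $i$ and its distance from $x_i$, and likewise in $T_n$. Using one Poisson random measure for these coordinates, we achieve that a.\,s.\ for large $n$, the events up to time $\theta$ have the same times and coordinates in $T_n$ as in $T$. Then each cut $u^n$ converges to the corresponding cut $u$, since every limit point lies in $T$ and has the same distances to $o$ and $x_i$ as $u$. By the Skorohod representation, we may also assume that the targets $v^n$ converge to the targets $v$.

We claim the following after each move. If $y^n\to y$ and $w^n\to w$, and neither $y$ nor $w$ is one of the cuts executed so far, then the current distance between $y^n$ and $w^n$ converges to the current distance between $y$ and $w$.

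Assume this before the move $(u,v)$, and let $d'$ be the current metric on $T$. A real tree has at most countably many branch points, and $\lambda$ has no atoms. Hence a.\,s., $u$ has degree two for $d$ and for $d'$, it is not an atom of $\nu$, and $u$ and $v$ differ from each other and from the earlier cuts. Choose $y_1,y_2$ on the arc of $A_k$ through $u$, one on each side of $u$, such that $[y_1,y_2]$ contains no other cut. Let $y_1^n,y_2^n$ be the points with the same coordinates in $T_n$. The earlier moves leave $[y_1,y_2]$ and $[y^n_1,y^n_2]$ intact. In particular, $u^n$ separates $y^n_1$ from $y^n_2$.

Each $y\ne u$ lies on the same side of $u$ as exactly one $y_i$, namely the one with
\[d'(y,y_i)<d'(y,u)+d'(u,y_i).\]
If $y$ is not an earlier cut, this strict inequality passes to $y^n$ for large $n$. The same applies to $v$. So for large $n$, the point $y^n$ is in the pruned set if and only if $y$ is. Now \eqref{eq:move} gives the claim after the move.

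Let $\gamma_n\to0$ exceed the Hausdorff and Prohorov distances between $T_n$ and $T$, and let $\ep>0$ be small. We relate $y\in T$ and $y'\in T_n$ if their distance in the ambient space is at most $\gamma_n$ and $y$ has $d$-distance at least $\ep$ from all cuts. By the claim and compactness, the distortion of this relation between $X^k_t$ and $X^{n,k}_t$ tends to zero, uniformly in $t\le\theta$. Some coupling gives it mass at least $1-\gamma_n-\nu(O_\ep)$, where $O_\ep$ is the $\ep$-neighborhood of the cuts. We have $\nu(O_\ep)\to0$ as $\ep\to0$.

For large $n$, both projections contain all points whose initial distance from the cuts is at least $2\ep$. Consider any other point, apart from the cuts themselves. For small $\ep$, it is joined to one of the two points at distance $3\ep$ from the nearest cut, on the arc through that cut, by a path of length at most $5\ep$ that contains no cut. Such a path keeps its length under the moves. So both projections are $5\ep$-dense at all times. We apply \eqref{eq:glue}, and let $n\to\infty$ and then $\ep\to0$.
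\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Lemma~\ref{lem:cont} shows that $X^{n,k}$ converges in distribution to $X^k$ as $n\to\infty$. Theorem~\ref{thm:unif}(i) shows that $X^k$ converges to $X$ in $D([0,\infty),\M)$. Together with Lemma~\ref{lem:approx} and the approximation theorem \cite[Theorem 3.2]{B99}, this proves (i).

For (ii), note that $\cN(T,2\delta)\le\liminf_n\cN(T_n,\delta)$. By Fatou's lemma, \eqref{eq:entn} thus implies \eqref{eq:ent}. We now argue in the same way with Theorem~\ref{thm:unif}(ii) and the second part of Lemma~\ref{lem:approx}.
\end{proof}

\section*{List of notation}
{\small
\paragraph{Trees.} $\lambda$, $\nu$: length measure and weight. $\br{B}{x}$: arc from $x$ to $B$. $d^{u,v}$: metric after a move, see \eqref{eq:move}. $\cN(T,\delta)$, $I_J(T)$: covering number and entropy sum (Section~\ref{sec:unif}). $F_j$, $B_j$, $K_j$, $\ep_J$: nets, their spans, and chaining bounds (Section~\ref{sec:outline}).

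\paragraph{The Poisson model.} $H$, $m$: hull and mean distance of the targets (Section~\ref{sec:aut}). $\eta$, $\theta$: driving measure and time horizon. $X^k$: process with cuts in $A_k$ only. $X_t=(T_t,d_t,\nu)$: SPR process (Section~\ref{sec:poisson}).

\paragraph{The finite model.} $Z^n$, $N_n$, $\ell_n$: SPR chain, number and length of edges (Section~\ref{sec:chain}). $Y_f$: number of labels in family $f$. $\hat T$, $\hat\lambda$, $\hat\beta$, $\hat H$: stretched tree and associated objects (Section~\ref{sec:labels}). $U$: touched edges (Section~\ref{sec:compare}).
}

\end{document}
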